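\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\tl}[1]{\widetilde{#1}}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\title{Jordan blocks of monodromies over complete intersections
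and the weights of affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Esterov and Takeuchi on the
Jordan normal forms of Milnor monodromies over non-degenerate complete
intersections. The Jordan blocks of a function $g$ are read off from
the cohomology of the smooth affine varieties
$\{g(x)=z_1\cdots z_r\neq 0\}$. Neither limit mixed Hodge structures
nor mixed Hodge modules are used.
\end{abstract}

\section{Introduction}\label{sec:1}

In this paper, we give a new proof of the main theorem of
Esterov-Takeuchi \cite{E-T}, using only the classical Hodge theory of
algebraic varieties. Let $2\leq k\leq n$ and let $f_1,\ldots,f_k$ be
polynomials on $\CC^n$ vanishing at $0$. Suppose that
\begin{equation}
W=\{f_1=\cdots=f_{k-1}=0\}\supset V=\{f_1=\cdots=f_k=0\}
\end{equation}
are complete intersections for which $0$ is an isolated singularity.
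By Hamm \cite{Hamm}, the Milnor fiber $F_0$ of $g=f_k|_W$ has reduced
cohomology only in degree $n-k$. We denote by $\Phi$ its monodromy on
$H^{n-k}(F_0;\CC)$.

When $f=(f_1,\ldots,f_k)$ is convenient and non-degenerate, the
eigenvalues of $\Phi$ are given by the formula of Oka and Kirillov
(see \cite{Oka}), which extends that of Varchenko \cite{Varchenko}.
Esterov and Takeuchi determined also the Jordan blocks for the
eigenvalues $\lambda\neq1$. Their answer is stated in terms of the
motivic Milnor fiber $\SS_{g,0}$ of Denef-Loeser \cite{D-L}, the
$\lambda$-part $\chi_h(\SS_{g,0})_\lambda$ of its Hodge
characteristic, and its virtual Betti numbers
$\beta_j(\SS_{g,0})_\lambda$. Let $\Gamma_f$ be the union of the
compact faces of the Minkowski sum
$\Gamma_+(f)=\Gamma_+(f_1)+\cdots+\Gamma_+(f_k)$ of the Newton
polyhedrons. Each face $\Theta\subset\Gamma_f$ gives a complete
intersection $Z^*_{\Delta_\Theta}\subset(\CC^*)^{\dim\Theta+1}$ with
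an action of a cyclic group (see Section \ref{sec:3} for the
definitions). If the smallest coordinate subspace containing $\Theta$
has dimension $s_\Theta$, we put $m_\Theta=s_\Theta-\dim\Theta-1$.
Finally, $\LL$ is the class of the affine line.

\begin{theorem}[{\cite[Theorem 1.1]{E-T}}]\label{main}
Let $f$ be convenient and non-degenerate at $0$, and let
$\lambda\in\CC^*\setminus\{1\}$.
\begin{enumerate}
\item In the Grothendieck group of Hodge structures,
\begin{equation}
\chi_h(\SS_{g,0})_\lambda=
\sum_{\Theta\subset\Gamma_f,\ \dim\Theta\geq k-1}
\chi_h\big((1-\LL)^{m_\Theta}[Z^*_{\Delta_\Theta}]\big)_\lambda .
\end{equation}
\item For every $i\geq1$, the operator $\Phi$ has exactly
\begin{equation}
(-1)^{n-k}\big\{\beta_{n-k-1+i}(\SS_{g,0})_\lambda
+\beta_{n-k+i}(\SS_{g,0})_\lambda\big\}
\end{equation}
Jordan blocks of size $\geq i$ with eigenvalue $\lambda$.
\end{enumerate}
\end{theorem}

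The deep part is (ii). The proofs known to us have three steps. One
constructs the limit mixed Hodge structure on $H^{n-k}(F_0;\CC)$,
shows that its class is given by $\SS_{g,0}$, and shows that its
weight filtration is the monodromy filtration. In \cite{E-T} the
second step is taken from \cite{D-L}, and the other two from Saito's
theory \cite{Saito}, applied to the intersection complex of $W$. For
the other approach to the first and third steps, see Schmid
\cite{Schmid} and Steenbrink \cite{Steenbrink-1}, \cite{Steenbrink-2}.
The later works of Stapledon \cite{Stapledon} and Saito-Takeuchi
\cite{S-T}, surveyed in \cite{Takeuchi}, improve the calculation of
the Hodge numbers, but they also reach the Jordan blocks through limit
mixed Hodge structures.

Our proof needs none of the three steps, and puts no Hodge structure
on the cohomology of $F_0$. For $r\geq1$ we take an affine open subset
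$U$ of
\begin{equation}
\{(x,z)\in W\times(\CC^*)^r \mid g(x)=z_1\cdots z_r\}
\end{equation}
and a rank one local system $\F$ of finite order on it, whose
cohomology lies in the middle degree $N=\dim U$. We then compute the
dimension of the cokernel of $H^N_c(U,\F)\to H^N(U,\F)$ in two ways.
A calculation with a bouquet of two circles gives
$\dim\Ker(\Phi-\lambda)^r$. On the other hand, by the Hodge-Riemann
relations the cokernel is the part of weight $>N$. Its dimension can
therefore be read off from the difference of the Hodge polynomials of
the two groups, and this difference is
$\pm(\LL^r-1)\chi_h(\SS_{g,0})_\lambda$. Comparing the two answers
gives (ii).

Several ideas come from earlier work. Monodromy filtrations are studied
through tensor products in Deligne \cite[Section 1.8]{Weil-II}. Local
systems with a single Jordan block serve as test objects in Beilinson
\cite{Beilinson} and Sabbah-Schnell \cite[Section 6.5]{S-S}. Our test
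object is a hypergeometric local system in the sense of Katz
\cite[Chapter 8]{Katz-2}. The relation between Jordan blocks and the
low weights of $H_c^1$ of a curve appears in \cite[Chapter 7]{Katz-1},
where it is deduced from Deligne's theorem on the monodromy
filtration. We obtain the concentration in the middle degree by a
generic twist, as in Gabber-Loeser \cite{G-L}. Our proof of (i) is a
short and complete version of the toric calculation of
Matsui-Takeuchi \cite{M-T}, to which \cite{E-T} refers; the new
argument is the one for (ii).

Section \ref{sec:2} contains three general lemmas. We prove (i) in
Section \ref{sec:3} and (ii) in Section \ref{sec:4}.

\section{Preliminary notions and results}\label{sec:2}

Varieties are complex algebraic and may be reducible. We use the basic
theory of toric varieties, Milnor fibrations and resolution of
singularities, together with the following classical results.

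\begin{itemize}
\item[(A)] (Deligne \cite{Deligne}; see \cite{P-S}.) The groups
$H^j(Z)$ and $H^j_c(Z)$ of a variety $Z$ carry functorial mixed Hodge
structures. They are compatible with the natural map
$\can\colon H^j_c\to H^j$, the exact sequence of a closed subvariety,
Gysin sequences, the K\"unneth formula and Poincar\'e duality. If $Z$
is complete, the weights of $H^j(Z)$ are $\leq j$.
\item[(B)] (Hodge-Riemann relations \cite[Section 6.3]{Voisin}.) Let
$Z$ be smooth projective of pure dimension $N$, with an ample class
$\omega$. The intersection form is non-degenerate on every Hodge
substructure of $H^N(Z)$ which is annihilated by $\omega$.
\item[(C)] (Artin vanishing \cite[Theorem 3.1.13]{Lazarsfeld}.) A
constructible sheaf on an affine variety $Z$ has no cohomology in
degrees $>\dim Z$.
\end{itemize}

The eigenvalues of $\Phi$ are roots of unity (see
\cite[Chapter 5]{Looijenga}). For any other $\lambda$ all the terms in
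Theorem \ref{main} vanish, so from now on $\lambda\neq1$ is a root of
unity.

We call a local system $\F$ on $Z$ \emph{finite} if it has rank one
and finite monodromy. Its cohomology is then an eigenspace in that of
a finite unramified cyclic covering of $Z$, so (A) applies to it. Set
\begin{equation}
e(Z,\F)=\sum_{j,p,q}(-1)^j\,h^{p,q}\big(H^j(Z,\F)\big)\,u^pv^q
\in\ZZ[u,v],
\end{equation}
define $e_c(Z,\F)$ in the same way from $H^j_c$, and write $\LL=uv$.
The polynomial $e_c$ is additive in stratifications and multiplicative
in products.

If the group $\mu_d$ of $d$-th roots of unity acts on $Z$, we define
$e_c(Z)_\lambda$ from the $\lambda$-eigenspaces of
$\exp(2\pi\sqrt{-1}/d)$ on $H_c^*(Z;\CC)$. These eigenspaces are
complex Hodge structures, so their class $\chi_h([Z])_\lambda$ is the
same datum as $e_c(Z)_\lambda$. The virtual Betti number
$\beta_j(Z)_\lambda$ is the coefficient of $t^j$ in
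$e_c(Z)_\lambda|_{u=v=t}$. These notations extend $\ZZ[\LL]$-linearly.

For an invertible function $h$ on $Z$ and $d\geq1$, set
\begin{equation}
Z[h,d]=\{(s,x)\in\CC^*\times Z\mid s^dh(x)=1\},
\end{equation}
with $\mu_d$ acting on $s$. If $\alpha^d=1$, the $\alpha$-eigensheaf
of this covering is a finite local system $\K_\alpha(h)$ on $Z$. It is
the pull-back by $h$ of the local system on $\CC^*$ with monodromy
$\alpha$. Recall that a non-trivial rank one local system on a torus
or on a punctured disk has no cohomology, with or without compact
supports. Hence, if $y^b$ is a monomial on $(\CC^*)^a$ whose exponents
have greatest common divisor $d\geq1$, the K\"unneth formula gives
\begin{equation}\label{torus}
e_c\big((\CC^*)^a\times Z,\ \K_\lambda(y^bh)\big)
=(\LL-1)^a\,e_c(Z[h,d])_\lambda .
\end{equation}
Indeed, $\K_\lambda(y^b)$ is trivial if $\lambda^d=1$, and otherwise
both sides vanish.

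The next lemma is the only place where we use (B). Arguments of this
kind are well known; compare \cite{dC-M}.

\begin{lemma}\label{affine}
Let $\F$ be a finite local system on a smooth affine variety $U$ of
pure dimension $N$. Then the kernel of
$\can\colon H^N_c(U,\F)\to H^N(U,\F)$ has weights $<N$, and its
cokernel has weights $>N$.
\end{lemma}

\begin{proof}
Passing to a cyclic covering, we may assume that $\F$ is constant.
Resolve the projective closure of $U$ by blow-ups with centers outside
$U$. The resulting variety $X$ has an ample divisor supported in
$X\setminus U$, so it has an ample class $\omega$ with $\omega|_U=0$.
Therefore $\omega$ annihilates the image $A$ of $H^N_c(U)\to H^N(X)$.
A class in $A$ which restricts to zero on $U$ is orthogonal to $A$,
and so it is zero by (B). Thus $\Ker(\can)$ is the kernel of
$H^N_c(U)\to H^N(X)$. This is a quotient of $H^{N-1}(X\setminus U)$
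and has weights $<N$. By Poincar\'e duality, $\Coker(\can)$ is dual to
$\Ker(\can)$, the weight $w$ corresponding to $2N-w$.
\end{proof}

Now let $X$ be a smooth complete variety, $D$ a simple normal crossing
divisor in it, and $\F$ a finite local system on $U=X\setminus D$. Let
$D'$ be the union of the components of $D$ around which $\F$ has
non-trivial monodromy. Then $\F$ extends to a finite local system on
$X\setminus D'$, which we again denote by $\F$. Let $D^{[a]}$ be the
set of points of $X\setminus D'$ lying on exactly $a$ components of
$D$.

\begin{lemma}\label{boundary}
\begin{enumerate}
\item If $D''$ is a union of components of $D'$ and
$\iota\colon U\to X\setminus D''$ is the inclusion, then the natural
map $H_c^*(U,\F)\to H^*(X\setminus D'',\iota_!\F)$ is an isomorphism.
\item We have
$e(U,\F)-e_c(U,\F)=\sum_{a\geq1}(1-\LL)^a\,e_c(D^{[a]},\F)$.
\end{enumerate}
\end{lemma}

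\begin{proof}
(i) Near a point of $D''$ the sheaf $\iota_!\F$ is an external
product, one of whose factors is a non-trivial rank one local system
on a punctured disk. So its derived direct image to $X$ vanishes on
$D''$, and is its extension by zero.

(ii) For a set $K$ of components of $D$ not contained in $D'$, let
$D_K$ be their intersection in $X\setminus D'$, where
$D_\emptyset=X\setminus D'$. Removing these components one at a time,
we get $e(U,\F)=\sum_K(-\LL)^{\sharp K}e(D_K,\F)$ from the Gysin
sequences. By (i), applied to the closure of $D_K$, we have
$e(D_K,\F)=e_c(D_K,\F)$. By the additivity of $e_c$, the set $D^{[a]}$
is then counted with the coefficient
$\sum_b\binom ab(-\LL)^b=(1-\LL)^a$. Finally, $D^{[0]}=U$.
\end{proof}

We denote the relative interior of a cone $\sigma$ by $\sigma^\circ$.

\begin{lemma}\label{cones}
Let $\Sigma$ be a fan subdividing a convex polyhedral cone $C$. Then
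for any $\tau\in\Sigma$ we have
\begin{equation}
\sum_{\sigma\in\Sigma,\ \sigma\supset\tau,\ \sigma^\circ\subset C^\circ}
(-1)^{\dim C-\dim\sigma}=1.
\end{equation}
\end{lemma}

\begin{proof}
A small open ball $B$ around a point of $\tau^\circ$ meets
$\sigma^\circ$ if and only if $\sigma\supset\tau$. Take Euler
characteristics with compact supports in the partition of
$B\cap C^\circ$ into the relatively open convex sets
$B\cap\sigma^\circ$.
\end{proof}

\section{Motivic Milnor fibers and the faces of Newton polyhedrons}
\label{sec:3}

In this section, we recall the objects in Theorem \ref{main} and prove
its part (i). Since $g$ has finitely many critical values on the
smooth part of $W$, the form $df_1\wedge\cdots\wedge df_k$ has no zero
on $W\setminus\{0\}$ near $0$. Choose a polynomial $\varphi_0$ with
$\varphi_0(0)\neq0$ which vanishes at all zeros of this form on
$W\setminus\{0\}$, and put $\varphi_i=1-x_i$ for $1\leq i\leq n$. From
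now on we replace $W$ and $V$ by their affine open subsets
$\{\varphi_0\varphi_1\cdots\varphi_n\neq0\}$. Then $W\setminus\{0\}$
is smooth and $g$ is a submersion on it.

Let $\pi\colon W'\to W$ be a resolution which is an isomorphism over
$W\setminus\{0\}$, and write $g$ also for $g\circ\pi$. We require that
the divisor of $g$ be $\sum_{i=0}^m d_iE_i$ with smooth and
transversal $E_i$, where $\pi^{-1}(0)=E_1\cup\cdots\cup E_m$, the
divisor $E_0$ is the closure of $V\setminus\{0\}$, and $d_0=1$. For
$\emptyset\neq I\subset\{0,\ldots,m\}$ set
\begin{equation}
E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{i\notin I}E_i,
\qquad d_I=\gcd(d_i)_{i\in I}.
\end{equation}
Locally along $E_I^\circ$ we have $g=h\cdot g_1^{d_I}$ with $h$
invertible. The substitution $s\mapsto sg_1$ shows that the covering
$\{s^{d_I}g=1\}$ extends across $E_I^\circ$ as the unramified covering
$\{s^{d_I}h=1\}$. Its restriction to $E_I^\circ$ is denoted by
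$\tl{E_I^\circ}$.

\begin{definition}[\cite{D-L}, \cite{E-T}]
The motivic Milnor fiber of $g$ at $0$ is
\begin{equation}
\SS_{g,0}=\sum_{I\not\subset\{0\}}(1-\LL)^{\sharp I-1}[\tl{E_I^\circ}].
\end{equation}
\end{definition}

Only the sets $I$ with $\lambda^{d_I}=1$ contribute to the
$\lambda$-part. They do not contain $0$, and for them $\K_\lambda(g)$
extends across $E_I^\circ$. Hence
\begin{equation}\label{S}
e_c(\SS_{g,0})_\lambda=\sum_{I\neq\emptyset,\ \lambda^{d_I}=1}
(1-\LL)^{\sharp I-1}\,e_c(E_I^\circ,\K_\lambda(g)).
\end{equation}
This polynomial does not depend on $\pi$; see Remark \ref{indep} for a
proof.

For the rest of this section, assume that $f$ is \emph{convenient},
i.e.\ each $\Gamma_+(f_j)$ meets every coordinate axis. A compact face
$\Theta$ of $\Gamma_+(f)$ is uniquely a sum of faces $\gamma_j^\Theta$
of the $\Gamma_+(f_j)$. Let $f_j^\Theta$ be the part of $f_j$
supported on $\gamma_j^\Theta$. Assume also that $f$ is
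\emph{non-degenerate}: for every such $\Theta$ and for $l=k-1,k$, the
differentials of $f_1^\Theta,\ldots,f_l^\Theta$ are independent at
their common zeros in $(\CC^*)^n$.

Let $M_\Theta\subset\ZZ^n$ be the lattice of vectors parallel to
$\Theta$. The image of $\gamma_k^\Theta$ in $\ZZ^n/M_\Theta$ is a
non-zero point, which we write as $d_\Theta\geq1$ times a primitive
vector. So there are monomial coordinates $(\xi,s,\eta)$ on
$(\CC^*)^n$, with $\xi$ corresponding to a basis of $M_\Theta$, in
which $f_k^\Theta=s^{d_\Theta}h_k(\xi)$ and each other $f_j^\Theta$ is
a monomial times a Laurent polynomial $h_j(\xi)$. We set
\begin{equation}\label{Z}
Z^*_{\Delta_\Theta}=\{(\xi,s)\in(\CC^*)^{\dim\Theta+1}\mid
h_1=\cdots=h_{k-1}=0,\ s^{d_\Theta}h_k=1\},
\end{equation}
with $\mu_{d_\Theta}$ acting on $s$. This variety is smooth of
codimension $k$, so it is empty if $\dim\Theta<k-1$.

\begin{proof}[Proof of Theorem \ref{main} (i)]
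Since $f$ is convenient, the proper faces of $\RR_+^n$ are cones of
the dual fan of $\Gamma_+(f)$, while $\RR_+^n$ itself is not. Take a
smooth subdivision $\Sigma$ of this fan which keeps these faces. For
$\sigma\in\Sigma$, let $A(\sigma)$ be the set of its rays which are
coordinate rays, and $I(\sigma)$ the set of its other rays. Then
$I(\sigma)\neq\emptyset$ if and only if
$\sigma^\circ\subset C_\Theta^\circ$ for the dual cone $C_\Theta$ of a
compact face $\Theta$. Fix such $\sigma$ and $\Theta$, and set
$c=\dim C_\Theta=n-\dim\Theta$.

Let $O_\sigma$ be the orbit of $\sigma$. In monomial coordinates
$(y,y')$ on the toric chart $\CC^{\dim\sigma}\times O_\sigma$ we have
\begin{equation}
f_j=y^{b_j}\tl f_j(y,y'),\qquad f_j^\Theta=y^{b_j}\tl f_j(0,y'),
\end{equation}
where $b_j$ has zero entries at the rays in $A(\sigma)$. By
non-degeneracy, the proper transforms of $W$ and $V$ are smooth along
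$O_\sigma$ and transversal to it. Thus we may take the first one as
$W'$, with $E_1,\ldots,E_m$ indexed by the non-coordinate rays. For
$0\notin I$, the set $E_I^\circ$ is the disjoint union of the sets
\begin{equation}
Q_\sigma=\{y'\in O_\sigma\mid
\tl f_1(0,y')=\cdots=\tl f_{k-1}(0,y')=0,\ \tl f_k(0,y')\neq0\}
\end{equation}
with $I(\sigma)=I$. Over $Q_\sigma$ the covering $\tl{E_I^\circ}$ is
$\tl Q_\sigma=Q_\sigma[\tl f_k,d_I]$.

Consider the local system $\K_\lambda(f_k^\Theta)$ on
$\{f_1^\Theta=\cdots=f_{k-1}^\Theta=0,\ f_k^\Theta\neq0\}
\subset(\CC^*)^n$. Computing its $e_c$ by \eqref{torus}, first in the
coordinates $(y,y')$ and then in $(\xi,s,\eta)$, we find
\begin{equation}
(\LL-1)^{\dim\sigma}e_c(\tl Q_\sigma)_\lambda
=(\LL-1)^c\,e_c(Z^*_{\Delta_\Theta})_\lambda .
\end{equation}
Put $\ell=1-\LL$. As
$\sharp I(\sigma)=\dim\sigma-\sharp A(\sigma)$, the cones belonging to
$\Theta$ contribute to $e_c(\SS_{g,0})_\lambda$ the polynomial
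$e_c(Z^*_{\Delta_\Theta})_\lambda$ multiplied by
\begin{equation}\label{coefficient}
\ell^{\,c-1}\sum_{\sigma^\circ\subset C_\Theta^\circ}
(-1)^{c-\dim\sigma}\ell^{-\sharp A(\sigma)}.
\end{equation}
Let $A$ be the set of coordinate rays in $C_\Theta$. The $i$-th one
belongs to $A$ exactly when the $i$-th coordinate vanishes on
$\Theta$. So $\sharp A=n-s_\Theta<n$, and each $B\subset A$ spans a
cone of $\Sigma$. Substitute
$\ell^{-\sharp A(\sigma)}=\sum_{B\subset A(\sigma)}(\ell^{-1}-1)^{\sharp B}$
in \eqref{coefficient} and apply Lemma \ref{cones} to each of these
cones. We obtain
\begin{equation}
\ell^{\,c-1}\sum_{B\subset A}(\ell^{-1}-1)^{\sharp B}
=\ell^{\,c-1-\sharp A}=(1-\LL)^{m_\Theta},
\end{equation}
as required.
\end{proof}

\begin{remark}\rm
In \cite{E-T} the equations \eqref{Z} may be replaced by any
non-degenerate system of the same form with the same Newton polytopes.
This does not change $e_c(Z^*_{\Delta_\Theta})_\lambda$, by the usual
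deformation argument (cf.\ \cite{D-K}, \cite[Section 2]{E-T}). First,
our system is non-degenerate. Indeed, in each of its truncations the
$h_j$ are replaced by the polynomials $h_j'$ of a face of $\Theta$,
and the last equation becomes $1=0$, $s^{d_\Theta}h_k'=0$ or
$s^{d_\Theta}h_k'=1$. Next, the non-degenerate systems form a Zariski
open, hence connected, set of coefficients. Take a smooth projective
toric variety whose fan refines the dual fans of the polytopes. The
closures of the zero sets, intersected with any orbit closure, form a
smooth projective family with $\mu_{d_\Theta}$-action over this set.
The Hodge numbers of the eigenspaces are upper semicontinuous and have
a constant sum, so they are constant. Inclusion-exclusion gives the
claim.
\end{remark}

\section{The numbers of Jordan blocks and virtual Betti numbers}
\label{sec:4}

In this section we prove Theorem \ref{main} (ii). Here no condition on
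the Newton polyhedrons is needed, and $\pi\colon W'\to W$ is any
resolution as in Section \ref{sec:3}. Set $\nu=n-k$, fix $r\geq1$ and
put $N=\nu+r$. On $\Omega=(\CC\setminus\{1\})^r$ consider the function
$\theta(z)=z_1\cdots z_r$, and set $\Omega_0=\theta^{-1}(0)$ and
$\Omega^*=\Omega\setminus\Omega_0$. We define
\begin{equation}
Y=\{(x,z)\in W\times\Omega\mid g(x)=\theta(z)\},\qquad
U=Y\cap(W\times\Omega^*).
\end{equation}
Both are affine of dimension $N$, and $U$ is smooth of pure dimension.
The functions $\varphi_0,\ldots,\varphi_n,1-z_1,\ldots,1-z_r$ embed
$Y$ as a closed subvariety of a torus. Let $\iota\colon U\to Y$ be the
inclusion.

First we compactify $U$. Let $Y'=\{g=\theta\}\subset W'\times\Omega$.
The set $Y'\setminus U$ is the disjoint union of the strata
$E_I^\circ\times\Omega_J$ with $I,J\neq\emptyset$, where
$\Omega_J=\{z\in\Omega\mid z_j=0\Leftrightarrow j\in J\}$. Near a
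point of such a stratum, take local equations $y_i$ of the $E_i$ and
absorb the invertible factors of $g$ and $\theta$ into one $z_j$ with
$j\in J$. This gives a smooth morphism, which we call a chart, from a
Zariski neighborhood in $Y'$ to the toric variety
\begin{equation}
A_{I,J}=\Big\{\prod_{i\in I}y_i^{d_i}=\prod_{j\in J}z_j\Big\}
\subset\CC^I\times\CC^J .
\end{equation}
This hypersurface is smooth in codimension one, hence normal. In the
chart, $U$ is the preimage of the torus and the stratum is that of the
origin. The cone $C_{I,J}$ of $A_{I,J}$ is a face, of dimension
$\sharp I+\sharp J-1$, of
\begin{equation}
\Big\{(a,b)\in\RR_+^{m+1}\times\RR_+^r\ \Big|\
\sum_i d_ia_i=\sum_j b_j\Big\}.
\end{equation}
A smooth subdivision of the latter cone resolves all the $A_{I,J}$. A
change of chart multiplies the coordinates by invertible functions,
and this lifts to the toric resolutions. So their pull-backs glue to a
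resolution $\tl Y\to Y'$, as in \cite[Chapter II]{KKMS}. The map
$\tl Y\to Y$ is proper and is an isomorphism over $U$, and
$\tl Y\setminus U$ is a simple normal crossing divisor. By the
theorems of Nagata and Hironaka (in the form of \cite{Szabo}), there
is a smooth completion $X$ of $\tl Y$ such that $X\setminus U$ and
$X\setminus\tl Y$ are simple normal crossing divisors.

Next we choose the local system. For roots of unity $\alpha_j\neq1$
and $\alpha_i'$, set
\begin{equation}
\G=\bigotimes_{j=1}^r\K_{\alpha_j}(1-z_j),\qquad
\G'=\bigotimes_{i=0}^n\K_{\alpha_i'}(\varphi_i),\qquad
\F=\K_\lambda(g)\otimes\G\otimes\G'.
\end{equation}
These are finite local systems on $\Omega$, $W$ and $U$ respectively.
Since $\tl Y$ is proper over the torus containing $Y$, along each
component of $X\setminus\tl Y$ one of the functions $\varphi_i$,
$1-z_j$ has a zero or a pole. So the monodromy of $\F$ around this
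component is a power of $\lambda$ times a non-constant Laurent
monomial in $(\alpha,\alpha')$. Torsion points are Zariski dense in a
torus. We can therefore fix $(\alpha,\alpha')$ so that \emph{$\F$ has
non-trivial monodromy around every component of $X\setminus\tl Y$}.

\begin{proposition}\label{vanishing}
We have $H^*_c(U,\F)\simeq H^*(Y,\iota_!\F)$. Moreover
$H^j_c(U,\F)=H^j(U,\F)=0$ for $j\neq N$.
\end{proposition}

\begin{proof}
The isomorphism follows from Lemma \ref{boundary} (i) with
$D''=X\setminus\tl Y$ and the properness of $\tl Y\to Y$. By (C) on
$Y$ and on $U$, both groups vanish for $j>N$. The same holds for the
dual of $\F$, so Poincar\'e duality gives the vanishing for $j<N$.
\end{proof}

\begin{proposition}\label{difference}
We have $e(U,\F)-e_c(U,\F)=(-1)^r(\LL^r-1)\,e_c(\SS_{g,0})_\lambda$.
\end{proposition}

\begin{proof}
We use Lemma \ref{boundary} (ii), to which $X\setminus\tl Y$ does not
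contribute. Let us find the contribution of the points over a stratum
$S=E_I^\circ\times\Omega_J$. Put $c=\sharp I+\sharp J-1$ and cut $S$
into locally closed pieces $S'$, each lying in a chart. The part of
$\tl Y$ over $S'$ is the disjoint union of the products
$S'\times O_\sigma$, where $\sigma$ runs through the cones of the
subdivision with $\sigma^\circ\subset C_{I,J}^\circ$. The orbit
$O_\sigma$ is a torus of dimension $c-\dim\sigma$, and each point of
$S'\times O_\sigma$ lies on exactly $\dim\sigma$ components of
$X\setminus U$.

Up to a local system defined on the whole chart, $\F$ is the pull-back
of $\K_\lambda(\prod y_i^{d_i})$ from the torus of $A_{I,J}$. The
monodromy group of the latter is generated by $\lambda^{d_I}$. Suppose
that $\lambda^{d_I}\neq1$. If this local system extends across
$O_\sigma$, then it is non-trivial on $O_\sigma$, because the affine
toric variety of $\sigma$ retracts onto $O_\sigma$. So the
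contribution is zero.

Suppose that $\lambda^{d_I}=1$. Then $\F$ extends across $S$ already
on $Y'$. By Lemma \ref{cones} with $\tau=\{0\}$, the contribution is
\begin{equation}
\sum_\sigma(1-\LL)^{\dim\sigma}(\LL-1)^{c-\dim\sigma}e_c(S,\F)
=(1-\LL)^c\,e_c(S,\F).
\end{equation}
Since $0\notin I$, the set $E_I^\circ$ lies over the origin and $\G'$
is trivial on it. Moreover $e_c$ of $\K_{\alpha_j}(1-z_j)$ is $0$ on
$\CC\setminus\{1\}$, and hence $-1$ on $\CC\setminus\{0,1\}$. Thus
$e_c(S,\F)=(-1)^{r-\sharp J}e_c(E_I^\circ,\K_\lambda(g))$. Summing
over $I$ and $J$, we obtain the polynomial \eqref{S} multiplied by
\[
\sum_{J\neq\emptyset}(1-\LL)^{\sharp J}(-1)^{r-\sharp J}
=(-\LL)^r-(-1)^r. \qedhere
\]
\end{proof}

\begin{remark}\label{indep}\rm
The roots of unity $(\alpha,\alpha')$ can be chosen to suit two
resolutions $\pi$ at once. So Proposition \ref{difference} shows that
$e_c(\SS_{g,0})_\lambda$ does not depend on $\pi$.
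\end{remark}

The next lemma shows how the $r$-th power of an operator arises from
the function $z_1\cdots z_r$. Let $\kappa\colon\Omega^*\to\Omega$ be
the inclusion.

\begin{lemma}\label{circles}
Let $\Hh$ be a local system on $\CC^*$ with stalk $H$ and monodromy
$T$, and set $\M=\theta^{-1}\Hh\otimes\G$ on $\Omega^*$. Then
$H^j(\Omega_0,R\kappa_*\M)$ is isomorphic to $\Ker(T-1)^r$ for
$j=r-1$, to $\Coker(T-1)^r$ for $j=r$, and is zero otherwise.
\end{lemma}

\begin{proof}
By the triangle
$\kappa_!\M\to R\kappa_*\M\to(R\kappa_*\M)|_{\Omega_0}$, it suffices
to identify the map
\begin{equation}\label{map}
H^*(\Omega,\kappa_!\M)\longrightarrow H^*(\Omega^*,\M)
\end{equation}
with $(T-1)^r\colon H\to H$, placed in degree $r$.

Let $O$ be the union of the open sets
$O_j=\{z\in\Omega\mid|z_j|<1/2\}$. The sheaf $\kappa_!\M$ has no
cohomology on any intersection of the $O_j$, as one sees by
contracting one of the disk factors radially to its center. By the
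Mayer-Vietoris sequence it has none on $O$. So, by excision, the
source of \eqref{map} is the cohomology of the pair
$(\Omega^*,O\cap\Omega^*)$. This pair is the $r$-th power of
$(\CC\setminus\{0,1\},\{0<|z|<1/2\})$, which is homotopy equivalent to
$(S_0\vee S_1,S_0)$ for two circles $S_0,S_1$ around $0$ and $1$.

In the $j$-th factor, $\M$ has monodromy $T$ along $S_0$ and
$\alpha_j$ along $S_1$. Over $R=\CC[T,T^{-1}]$, the cellular cochain
complex of this factor and its relative subcomplex are
\begin{equation}
C_j=\big[R\xrightarrow{\ (T-1,\ \alpha_j-1)\ }R\oplus R\big]
\ \supset\ C_j'=\big[0\longrightarrow 0\oplus R\big],
\end{equation}
in degrees $0$ and $1$. The map \eqref{map} is induced by the tensor
product over $R$ of $H$ and the $r$ inclusions $C'_j\to C_j$. Since
$\alpha_j-1$ is invertible, $(a,b)\mapsto(T-1)b-(\alpha_j-1)a$ is a
homotopy equivalence $C_j\to R[-1]$. On $C_j'=R[-1]$ it is the
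multiplication by $T-1$. The tensor product is therefore $(T-1)^r$ on
$H[-r]$.
\end{proof}

\begin{proposition}\label{cokernel}
The cokernel of $\can\colon H^N_c(U,\F)\to H^N(U,\F)$ has dimension
$\dim\Ker(\Phi-\lambda)^r$.
\end{proposition}

\begin{proof}
By Proposition \ref{vanishing} and the triangle
$\iota_!\F\to R\iota_*\F\to(R\iota_*\F)|_{Y\setminus U}$, the cokernel
is $H^N(Y\setminus U,R\iota_*\F)$, where
$Y\setminus U=V\times\Omega_0$. Near a point $(x,z)$ of this set with
$x\neq0$, the function $g$ is a local coordinate on $W$. So $Y$ is
locally $V\times\Omega$, and $\F$ has monodromy $\lambda\neq1$ around
the divisors $z_j=0$. The stalk of $R\iota_*\F$ there is zero. Hence
the cokernel is $H^N(\{0\}\times\Omega_0,R\iota_*\F)$.

Let $B\subset\CC^n$ be an open Milnor ball for $g$ on which no
$\varphi_i$ vanishes, so that $\G'$ is trivial on $B\cap W$. Over the
set where $|\theta|$ is small, the projection
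\begin{equation}
\rho\colon U\cap(B\times\Omega)\longrightarrow\Omega^*
\end{equation}
is the pull-back of the Milnor fibration by $\theta$. On that set we
have $R^a\rho_*\F=\theta^{-1}\Hh^a\otimes\G$, where $\Hh^a$ has stalk
$H^a(F_0;\CC)$. For $a=\nu$ its monodromy is $\lambda\Phi^{-1}$. (The
opposite convention for $\Phi$ gives the same result, because $\Phi$
is real and $\lambda^{-1}=\overline\lambda$.) For a smaller ball, and
sufficiently small $|\theta|$, the inclusion of the Milnor fibers is a
homotopy equivalence. So the restriction map
\begin{equation}
(R\kappa_*R\rho_*\F)|_{\Omega_0}\longrightarrow
(R\iota_*\F)|_{\{0\}\times\Omega_0}
\end{equation}
is an isomorphism on stalks, and we get a spectral sequence
\begin{equation}
H^j\big(\Omega_0,R\kappa_*(\theta^{-1}\Hh^a\otimes\G)\big)
\ \Longrightarrow\ H^{j+a}(\{0\}\times\Omega_0,R\iota_*\F).
\end{equation}
By Hamm's theorem, for $a\neq\nu$ the local system $\Hh^a$ is either
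zero or of rank one with monodromy $\lambda\neq1$. By Lemma
\ref{circles} only the terms with $a=\nu$ remain, and the one of total
degree $N=\nu+r$ is $\Coker(\lambda\Phi^{-1}-1)^r$. Its dimension is
that of $\Ker(\Phi-\lambda)^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Set $P_j=(-1)^\nu\beta_j(\SS_{g,0})_\lambda$ for $j\in\ZZ$. Put
$u=v=t$ in Proposition \ref{difference} and multiply by $(-1)^N$. By
Proposition \ref{vanishing} we obtain
\begin{equation}
(t^{2r}-1)\sum_jP_jt^j=\sum_w
\big\{\dim\mathrm{Gr}_w\Coker(\can)-\dim\mathrm{Gr}_w\Ker(\can)\big\}\,t^w,
\end{equation}
where $\mathrm{Gr}_w$ is the graded piece of weight $w$. By Lemma
\ref{affine}, the coefficient of $t^{\nu+r}$ vanishes, and the sum of
the higher coefficients is $\dim\Coker(\can)$. With Proposition
\ref{cokernel}, these two facts read
\begin{equation}
P_{\nu-r}=P_{\nu+r},\qquad
\dim\Ker(\Phi-\lambda)^r=\sum_{j=\nu-r+1}^{\nu+r}P_j .
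\end{equation}
They hold for all $r\geq1$, and trivially for $r=0$. The number of
Jordan blocks of size $\geq i$ with eigenvalue $\lambda$ is therefore
\[
\dim\Ker(\Phi-\lambda)^i-\dim\Ker(\Phi-\lambda)^{i-1}
=P_{\nu-i+1}+P_{\nu+i}=P_{\nu+i-1}+P_{\nu+i}. \qedhere
\]
\end{proof}

\end{document}
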